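\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{The range of Boij--S\"oderberg theory for Stanley-Reisner ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

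\begin{abstract}
This paper determines how far Boij--S\"oderberg theory extends to Stanley-Reisner ideals when the initial shift is left free. We first show that, in each codimension at least four, there is an open cone of degree types which no Cohen-Macaulay Stanley-Reisner ring with a pure resolution can have. We then consider the closed cone spanned by the shifted Betti diagrams of Stanley-Reisner ideals with $r$ rows and projective dimension at most $p$. It is the whole Boij--S\"oderberg cone if $r\le 2$ or $p\le 2$. In every other case, apart from three small ones, it is strictly smaller and is not spanned by pure diagrams. The obstruction is a linear inequality on the Betti numbers of monomial ideals, and we show that it is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the cone spanned by the Betti diagrams of Stanley-Reisner ideals.

Let $R$ be a standard graded polynomial ring over an arbitrary field $\KK$. The \emph{Betti diagram} $\beta(M)$ of a finitely generated graded $R$-module $M$ has the entry $\beta_{i,j}=\dim_\KK\Tor_i(M,\KK)_j$ in column $i$ and row $j-i$. We write $\beta_i=\sum_j\beta_{i,j}$. A \emph{shift} of a diagram $(\beta_{i,j})$ is a diagram $(\beta_{i,j+c})$, and a diagram is \emph{pure} if no column has two nonzero entries. To a sequence of integers $\be=(e_0<\dots<e_p)$, said to have \emph{length} $p$, one attaches the pure diagram $\pi(\be)$ with nonzero entries
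\[
\pi(\be)_{i,e_i}=\prod_{j\neq i}\frac1{|e_j-e_i|}.
\]
Its \emph{degree type} is $\bd=(d_1,\dots,d_p)$, where $d_i=e_i-e_{i-1}$. The degree type of a pure resolution is defined in the same way from its shifts. (These numbers are listed in the opposite order in \cite{CK}.)

Boij and S\"oderberg \cite{BS08} made two conjectures, proved in \cite{EFW,ES} and extended in \cite{BS12}. The first says that some multiple of each $\pi(\be)$ is the Betti diagram of a Cohen-Macaulay module. The second says that every Betti diagram is a nonnegative combination of the $\pi(\be)$.

Carey and Katzman \cite{CK} asked whether Stanley-Reisner ideals have a theory of the same kind: what are their pure Betti diagrams, and what are the extremal rays of the cone spanned by their Betti diagrams? See also \cite{Carey}. Not every sequence $\be$ occurs as the shifts of such an ideal, but the main theorem of \cite{CK} says that every degree type does. So the first conjecture has an analogue once the initial shift is left free.

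The ideals in that theorem need not be Cohen-Macaulay, and their Betti numbers are not prescribed. The computations in \cite{CK} do exhibit extremal rays that are not pure, but for a fixed shift and in at most six variables. This leaves the following questions, which are the two conjectures for Stanley-Reisner ideals with the shift left free.

\begin{qu}\label{q1}
Is every degree type that of a \emph{Cohen-Macaulay} Stanley-Reisner ideal with a pure resolution?
\end{qu}

\begin{qu}\label{q2}
Up to shifts and limits, do the Betti diagrams of Stanley-Reisner ideals span the whole Boij--S\"oderberg cone? If not, is the cone which they span at least generated by pure diagrams?
\end{qu}

Earlier work concerns related but different problems. Linear resolutions of Stanley-Reisner ideals were characterised by Fr\"oberg \cite{Froberg} in degree two and by Eagon and Reiner \cite{ER} in general. Bruns and Hibi \cite{BH95,BH98} classified pure resolutions for certain classes of complexes. Dao and Eisenbud \cite{DE} bounded the regularity of primary monomial ideals with partially linear resolutions in terms of the degree of the generators, and Boocher and Seiner \cite{BoSe} bounded total Betti numbers from below in terms of the height. We know of no earlier result which separates the shifted diagrams of monomial ideals from the Boij--S\"oderberg cone.

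\subsection{Both conjectures, up to shift}

By polarisation, monomial ideals and Stanley-Reisner ideals have the same Betti diagrams, and we use the two classes interchangeably. For a degree type $\bd$ put
\[
\rho(\bd)=\prod_{j=2}^p\Big(1+\frac{d_1}{d_2+\dots+d_j}\Big).
\]
Our first theorem gives a negative answer to Question \ref{q1}.

\begin{thm}\label{thm:CM}
Let $I$ be a monomial ideal with a pure resolution of degree type $\bd=(d_1,\dots,d_p)$. If $R/I$ is Cohen-Macaulay, then $\rho(\bd)>p/2$.
\end{thm}

As $\rho(\bd)\to1$ when $d_2/d_1\to\infty$, this excludes an open cone of degree types in each codimension $p+1\ge4$, whatever the shift and the number of variables. For instance, it excludes $(1,4,1)$ and $(1,3,1,1)$. It also excludes every type with $p\ge5$ in which $d_j\ge2d_1$ for all $j\ge2$.

To state our answer to Question \ref{q2}, we need some notation.

\begin{defn}
Let $V(r,p)$ be the set of positions in rows $0,\dots,r-1$ and columns $0,\dots,p$.
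\begin{enumerate}
\item $\cB(r,p)$ is the real cone spanned by the $\pi(\be)$ supported in $V(r,p)$.
\item $\cC(r,p)$ is the closed convex cone spanned by all shifts of Betti diagrams of Stanley-Reisner ideals which are supported in $V(r,p)$.
\item A \emph{monomial limit} is a diagram which has a shift in $\cC(r,p)$ for some $r$ and $p$.
\end{enumerate}
\end{defn}

We have $\cC(r,p)\subseteq\cB(r,p)$, and the monomial limits form a convex cone. The following is our main result.

\begin{thm}\label{thm:main}
Let $r,p\ge1$.
\begin{enumerate}
\item[(a)] If $r\le2$ or $p\le2$, then $\cC(r,p)=\cB(r,p)$. Each $\pi(\be)$ in this cone is a limit of scaled and shifted diagrams of Stanley-Reisner ideals with pure resolutions of the same degree type.
\item[(b)] If $r,p\ge3$ and $(r-2)(p-2)\ge3$, then $\cC(r,p)$ is not spanned by pure diagrams, and in particular $\cC(r,p)\ne\cB(r,p)$. Explicitly, for large $k$ the Betti diagram of the Cohen-Macaulay ideal
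\[
I_k=\big((x_1,\dots,x_p)^r+(z^r)\big)^k
\]
is not a nonnegative combination of shifts of pure Betti diagrams of Stanley-Reisner ideals.
\end{enumerate}
\end{thm}

Thus Boij--S\"oderberg theory holds, up to shifts and limits, for all Stanley-Reisner ideals with $r$ rows if and only if $r\le2$. It holds for all those of projective dimension at most $p$ if and only if $p\le2$.

Part (b) comes from an inequality. If $I$ is a monomial ideal of projective dimension at most $p$, and $t$ exceeds the degrees of its generators, then
\begin{equation}\label{eq:intro}
\sum_{i}\sum_{j\le t}(-1)^i\binom{t-j+p-1}{p-1}\beta_{i,j}(I)\ \ge\ \beta_0(I)-\frac2p\,\beta_1(I).
\end{equation}
For a general graded module, the left-hand side is nonnegative but can be zero while the right-hand side is positive.

Theorem \ref{thm:main} omits only the pairs $(r,p)=(3,3)$, $(3,4)$ and $(4,3)$. Our last theorem shows that the threshold in part (b) is the true one for the diagrams responsible for it.

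\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] Let $\be$ have length $p\ge2$ and degree type $(1,r,1,\dots,1)$. Then $\pi(\be)$ is a monomial limit if and only if $(r-2)(p-2)\le2$.
\item[(b)] Every diagram in $\cB(3,3)$ is a monomial limit.
\end{enumerate}
\end{thm}

We do not decide whether $\cC(r,p)=\cB(r,p)$ for the three omitted pairs; see Remark \ref{rem:open}.

Section \ref{sec:tools} collects background. Section \ref{sec:obs} proves the inequality, Theorem \ref{thm:CM} and Theorem \ref{thm:main}(b). Section \ref{sec:fam} constructs two families of pure resolutions and deduces Theorem \ref{thm:main}(a). Section \ref{sec:small} treats the small cases and proves Theorem \ref{thm:sharp}. Sections \ref{sec:obs} and \ref{sec:fam} can be read independently.

\section{Elementary concepts and tools}\label{sec:tools}

\subsection{Pure diagrams}

\begin{thm}[\cite{ES,BS12}]\label{thm:BS}
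The Betti diagram of any finitely generated graded module over a polynomial ring is a nonnegative combination of diagrams $\pi(\be)$.
\end{thm}

The \emph{$K$-polynomial} of a diagram $\beta$ is $\sum(-1)^i\beta_{i,j}t^j$. If $\be$ has length $q$, the $K$-polynomial of $\pi(\be)$ is $(1-t)^qg(t)$ with $g(1)>0$; see \cite{BS08}.

\begin{lem}\label{lem:length}
Let $\beta$ be a positive combination of diagrams $\pi(\be)$, and suppose that $(1-t)^p$ divides its $K$-polynomial. Then every $\be$ which occurs has length at least $p$.

In particular, if a module of codimension at least $p$ has Betti numbers only in the degrees $e_0<\dots<e_p$, then its diagram is a multiple of $\pi(e_0,\dots,e_p)$.
\end{lem}

\begin{proof}
If $q$ is the least length which occurs, then the $K$-polynomial of $\beta$ vanishes to order exactly $q$ at $t=1$. The second claim follows from the first and Theorem \ref{thm:BS}.
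\end{proof}

\subsection{Hochster's formula}

For a simplicial complex $\Delta$ on a set $X$, let $I(\Delta)$ be the ideal generated by the monomials $\prod_{v\notin F}x_v$ with $F\in\Delta$. This is the Stanley-Reisner ideal of the Alexander dual of $\Delta$.

Let $\Delta'\subseteq\Delta$ be a subcomplex, possibly void, and let $\sigma\subseteq X$. We write $C(\Delta\setminus\Delta',\sigma)$ for the chain complex whose basis consists of the faces $\tau\in\Delta\setminus\Delta'$ containing $\sigma$. The face $\tau$ has homological degree $|\tau\setminus\sigma|$, and the differential removes vertices outside $\sigma$, with the usual signs. Define a diagram by
\[
\bb(\Delta\setminus\Delta')_{i,-s}=\sum_{|\sigma|=s}\dim_\KK H_i\big(C(\Delta\setminus\Delta',\sigma)\big).
\]
It depends only on the set of faces $\Delta\setminus\Delta'$.

\begin{lem}[Hochster's formula, relative dual form]\label{lem:hochster}
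We have
\[
\beta_{i,|X|-s}\big(I(\Delta)/I(\Delta')\big)=\bb(\Delta\setminus\Delta')_{i,-s}.
\]
\end{lem}

\begin{proof}
The Betti numbers of the quotient lie in squarefree multidegrees, and its Koszul complex in multidegree $X\setminus\sigma$ is $C(\Delta\setminus\Delta',\sigma)$. Compare \cite[Corollary 1.40]{MS}.
\end{proof}

We shall also use the following observation. Suppose that two complexes of vector spaces with chosen bases have the same matrices once at most $k$ basis elements are deleted from each. Then the ranks of their differentials, and hence the dimensions of their homology groups, differ by $O(k)$.

\section{An obstruction}\label{sec:obs}

\subsection{The syzygy graph}

Let $I$ be a nonzero proper monomial ideal with minimal monomial generators $m_v$. The relations among the $m_v$ are generated by the two-term relations attached to pairs of generators, so a minimal generating set can be chosen from these (see \cite{Eagon} for an explicit choice). The chosen pairs are the edges of a graph $\Gamma$ with $\beta_0(I)$ vertices and $\beta_1(I)$ edges.

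Let $\delta(v)$ be the degree of the vertex $v$. Let $J_v$ be the ideal generated by the $\delta(v)$ monomials $\lcm(m_v,m_w)/m_v$, where $w$ is a neighbour of $v$. These monomials have positive degree.

\begin{lem}\label{lem:surj}
If $U$ is an independent set of vertices of $\Gamma$, then there is a surjection
\[
I\longrightarrow\bigoplus_{v\in U}(R/J_v)(-\deg m_v)
\]
which sends $m_v$ to the generator of the summand indexed by $v$ if $v\in U$, and to $0$ otherwise.
\end{lem}

\begin{proof}
Each chosen relation involves at most one vertex $v\in U$, and its coefficient there lies in $J_v$.
\end{proof}

\begin{prop}\label{prop:height}
Every vertex of $\Gamma$ has degree at least $\hgt I-1$. Hence
\[
2\beta_1(I)\ge(\hgt I-1)\,\beta_0(I).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:surj} with $U=\{v\}$. For $w\ne v$, the element $m_wm_v$ maps both to the class of $m_w$ and to $0$, so $m_w\in J_v$. Thus $I\subseteq(m_v)+J_v$, and the latter is a proper ideal with $\delta(v)+1$ generators. Krull's theorem gives $\hgt I\le\delta(v)+1$. Now sum over $v$.
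\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Let $c_0<\dots<c_p$ be the shifts of $I$. Then $\hgt I=p+1$, and $\beta(R/I)$ is a multiple of $\pi(0,c_0,\dots,c_p)$ by Lemma \ref{lem:length}. Therefore
\[
\frac p2\le\frac{\beta_1(I)}{\beta_0(I)}=\frac{c_0}{c_1}\prod_{j=2}^p\frac{c_j-c_0}{c_j-c_1}=\frac{c_0}{c_1}\,\rho(\bd)<\rho(\bd).\qedhere
\]
\end{proof}

\subsection{A linear inequality}

The height of an ideal is not a continuous function of its diagram, so Proposition \ref{prop:height} says nothing about limits. We replace it by a linear inequality. Put
\[
H_P(\beta,t)=\sum_i\sum_{j\le t}(-1)^i\binom{t-j+P-1}{P-1}\beta_{i,j}.
\]
This is the Hilbert function of any module with diagram $\beta$ over a polynomial ring in $P$ variables. The case $P=p$ of the next result is \eqref{eq:intro}.

\begin{prop}\label{prop:linear}
Let $1\le p\le P$ and $s\ge P-p+1$. If $I$ is a monomial ideal of projective dimension at most $P$, generated in degrees at most $c$, then
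\[
H_P(\beta(I),c+s)\ \ge\ \binom{s+P-p}{P-p}\Big(\beta_0(I)-\frac2p\,\beta_1(I)\Big).
\]
\end{prop}

\begin{proof}
The vertices with $\delta(v)<p$ induce a subgraph of maximum degree less than $p$, which can be properly coloured with $p$ colours. Some colour class $U$ then satisfies
\begin{equation}\label{eq:colour}
\sum_{v\in U}(p-\delta(v))\ge\frac1p\sum_{\delta(v)<p}(p-\delta(v))\ge\beta_0(I)-\frac2p\,\beta_1(I).
\end{equation}

We may assume that $\KK$ is infinite and that $R$ has $n\ge P$ variables. Choose $n-P$ linear forms which are a regular sequence on $I$, and let $\bar R$ be the quotient of $R$ by them. It is a polynomial ring in $P$ variables, over which $I\otimes\bar R$ has diagram $\beta(I)$. Tensoring the surjection of Lemma \ref{lem:surj} with $\bar R$ gives
\[
H_P(\beta(I),c+s)\ge\sum_{v\in U}\dim_\KK(\bar R/J_v\bar R)_{c+s-\deg m_v}.
\]

Fix $v\in U$, and put $m=P-p$ and $k=p-\delta(v)\ge1$. The ring $\bar R/J_v\bar R$ has Krull dimension at least $m+k$, so it contains a polynomial ring generated by $m+k$ linear forms. The term indexed by $v$ is therefore at least
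\[
\binom{s+m+k-1}{m+k-1}=\binom{s+m}{m}\prod_{i=1}^{k-1}\Big(1+\frac s{m+i}\Big)\ge\binom{s+m}{m}\prod_{i=1}^{k-1}\Big(1+\frac1i\Big)=k\binom{s+m}{m},
\]
where we used $s\ge m+1$. Summing over $U$ and applying \eqref{eq:colour} finishes the proof.
\end{proof}

\begin{cor}\label{cor:limit}
Let $\be$ have length $p\ge1$ and degree type $\bd$. If $\pi(\be)$ is a monomial limit, then $\rho(\bd)\ge p/2$.
\end{cor}

\begin{proof}
After a shift, $\pi=\pi(\be)$ lies in some $\cC(r,P)$, and then $P\ge p$. The inequality of Proposition \ref{prop:linear} is linear and compatible with shifts, so it holds throughout $\cC(r,P)$ with $c=r-1$.

The $K$-polynomial of $\pi$ is divisible by $(1-t)^p$, so $H_P(\pi,c+s)=o(s^{P-p})$ as $s\to\infty$. Hence $\pi_0\le\frac2p\pi_1$. Finally, $\pi_1/\pi_0=\rho(\bd)$.
\end{proof}

\begin{ex}\label{ex:bad}
For the type $\bd=(1,r,1,\dots,1)$ of length $p$, the product defining $\rho$ telescopes to $\rho(\bd)=(r+p-1)/r$. This is less than $p/2$ exactly when $(r-2)(p-2)>2$. For example, the diagram with Betti numbers $(5,7,7,5)$ in degrees $(0,1,6,7)$ is not a monomial limit.
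\end{ex}

\subsection{Proving Theorem \ref{thm:main}(b)}

Fix $r,p\ge3$ with $(r-2)(p-2)\ge3$. Let $\kappa$ be the Betti diagram of a quotient ring defined by a regular sequence of $p-1$ linear forms and one form of degree $r$. Its nonzero entries are
\[
\kappa_{i,i}=\kappa_{i+1,i+r}=\binom{p-1}{i}\qquad(0\le i\le p-1).
\]

\begin{lem}\label{lem:kappa}
After shifting and scaling, the diagrams $\beta(I_k)$ are supported in $V(r,p)$ and converge to $\kappa$. In particular, $\kappa\in\cC(r,p)$.
\end{lem}

\begin{proof}
Let $\fn=(x_1,\dots,x_p)$, and put $I_0=R$. There is an exact sequence
\[
0\to z^r\fn^{rk}\to\fn^{rk}\oplus z^rI_{k-1}\to I_k\to0.
\]
Both components of the first map induce zero on $\Tor(-,\KK)$. Indeed, one is multiplication by $z^r$. The other factors through the inclusion $\fn^{rk}\subset\fn^{r(k-1)}$, and these two ideals have linear resolutions starting in different degrees. By induction, the nonzero Betti numbers of $I_k$ are
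\[
\beta_{i,rk+i}(I_k)=\sum_{j=0}^k\beta_i(\fn^{rj}),\qquad\beta_{i+1,rk+i+r}(I_k)=\sum_{j=1}^k\beta_i(\fn^{rj}).
\]
The lemma follows, because
\[
\beta_i(\fn^s)=\binom{s+p-1}{s+i}\binom{s+i-1}{i}\sim\binom{p-1}{i}\frac{s^{p-1}}{(p-1)!}\qquad(s\to\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose that $\kappa$ is a sum of pure diagrams belonging to $\cC(r,p)$. Each summand is a nonnegative combination of diagrams $\pi(\be)$. The $K$-polynomial of $\kappa$ is $(1-t)^{p-1}(1-t^r)$, so all these $\be$ have length $p$ by Lemma \ref{lem:length}. Being pure, each summand is then a multiple of a single $\pi(\be)$.

Put $N=p+r-1$. The sequences of length $p$ which fit in the support of $\kappa$ are
\[
\be^a=(0,1,\dots,a,\ a+r,\dots,N)\qquad(0\le a\le p-1).
\]
We have $\pi(\be^a)_{i,i}=0$ for $i>a$, and
\[
\pi(\be^a)_{i,i}=\frac{(r-1)!}{i!\,(N-i)!}\binom{a-i+r-1}{r-1}\qquad\text{for }i\le a.
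\]
The top rows of these diagrams therefore form a triangular system. Summing over $a$ gives
\[
\sum_a\pi(\be^a)_{i,i}=\frac{(r-1)!}{i!\,(N-i)!}\binom{N-i}{r}=\frac{\kappa_{i,i}}{r\,(p-1)!}.
\]
So every $\pi(\be^a)$ occurs in $\kappa$ with the positive coefficient $r\,(p-1)!$. In particular $\pi(\be^1)\in\cC(r,p)$. But $\be^1$ has type $(1,r,1,\dots,1)$, which contradicts Corollary \ref{cor:limit} and Example \ref{ex:bad}.

Hence $\kappa$ is not in the cone spanned by the pure diagrams of $\cC(r,p)$. That cone is closed, since it is a sum of finitely many closed convex cones inside the nonnegative orthant. By Lemma \ref{lem:kappa}, it does not contain the shifted diagram of $I_k$ for large $k$. Finally, any summand in a nonnegative decomposition of that diagram is supported in $V(r,p)$, which gives the last assertion of the theorem.
\end{proof}

\section{Two families of pure resolutions}\label{sec:fam}

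\subsection{Truncated lattice modules}

Our first family turns toric modules into monomial ideals. It combines the monomial modules of Bayer and Sturmfels \cite{BaSt} with the restriction of a resolution to the divisors of a monomial, as in \cite{GHP}.

Let $\varphi:\ZZ^n\to\ZZ^m$ be a surjective homomorphism whose first coordinate is the sum of the coordinates. Grade $R=\KK[x_1,\dots,x_n]$ by $\deg x^b=\varphi(b)$. Let $Q\subseteq\ZZ^m$ be a nonempty set which is closed under adding each $\deg x_i$. The vector space $\KK[Q]$ with basis $Q$ is then an $R$-module, on which the variables act by translation. We assume that it is finitely generated.

\begin{prop}\label{prop:toric}
There are monomial ideals whose diagrams, after shifting and scaling, are supported within the support of $\beta(\KK[Q])$ and converge to $\beta(\KK[Q])$.
\end{prop}

\begin{proof}
Let $M$ be the $R$-module spanned by the Laurent monomials $x^b$ with $\varphi(b)\in Q$. Let $M_k$ be the submodule generated by those with $b\le k\mathbf1$, where $\mathbf1=(1,\dots,1)$. There are finitely many of these, because $\sum b_i$ is bounded below. So for large $k$ the module $M_k$ is isomorphic to a shifted monomial ideal.

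If $b\le k\mathbf1$, then the Koszul complexes of $M_k$ and of $M$ in degree $b$ agree with that of $\KK[Q]$ in degree $\varphi(b)$. For all other $b$, the Taylor resolution shows that $M_k$ has no Betti numbers in degree $b$. Each $\ZZ^m$-graded Betti number $\beta_{i,q}(\KK[Q])$ is therefore counted once for every $b\le k\mathbf1$ with $\varphi(b)=q$.

The set $\Pi=\{\lambda\in\ker\varphi\otimes\RR:\lambda\le\mathbf1\}$ is a bounded polytope with $0$ in its interior. For a constant $C$ depending on $q$, the number of such $b$ lies between the numbers of lattice points in $(k-C)\Pi$ and in $(k+C)\Pi$. It is thus asymptotic to $\gamma k^{n-m}$, where $\gamma>0$ does not depend on $q$.
\end{proof}

In particular, the Betti diagram of every standard graded toric ring is a monomial limit.

\begin{ex}\label{ex:rnc}
Let $0\le a\le n-1$, and let $\KK[x_0,\dots,x_n]$ act on $\bigoplus_{t\ge0}\KK[u,v]_{a+nt}$ through $x_i\mapsto u^{n-i}v^i$. This module is $\KK[Q]$, where $\deg x_i=(1,i)$ and
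\[
Q=\{(t,w):t\ge0,\ 0\le w\le a+nt\}.
\]
It is Cohen-Macaulay of codimension $n-1$. It is resolved by a complex of the Eagon--Northcott family of the $2\times n$ matrix defining the rational normal curve \cite[A2.6]{Eisenbud}. This resolution is pure, with shifts
\[
0,1,\dots,a,\ a+2,\dots,n.
\]
As $a$ and $n$ vary, we obtain every degree type consisting of $1$'s and at most one $2$.
\end{ex}

\subsection{Strip complexes}

Our second family deals with degree types of length two.

\begin{defn}
Let $\ell\ge d\ge1$, and take a list of $\ell+(m-1)d$ distinct vertices. The \emph{$(\ell,d)$-strip} on this list is the complex whose $m$ facets are the runs of $\ell$ consecutive vertices starting at positions $0,d,\dots,(m-1)d$.
\end{defn}

The facets of a strip $\Delta$ which contain a given face are consecutive. So the path on the facets supports a minimal cellular resolution of $I(\Delta)$, by the criterion of \cite{BaSt}. The only entries of $\bb(\Delta)$ are therefore
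\begin{equation}\label{eq:strip}
\bb(\Delta)_{0,-\ell}=m,\qquad\bb(\Delta)_{1,d-\ell}=m-1.
\end{equation}

\begin{ex}\label{ex:gadget}
Fix $a,b\ge1$, and divide a list of $(a+1)b$ vertices into $a+1$ consecutive \emph{blocks} of size $b$. Let $K$ be the $(a+b,a)$-strip on the list, which has $b$ facets. Let $L$ be the $(b,b)$-strip, whose facets are the blocks.

Any $b$ consecutive vertices lie in a facet of an $(a+b,a)$-strip, so $L\subseteq K$. By \eqref{eq:strip}, the inclusion $I(L)\subseteq I(K)$ induces zero on $\Tor$ for degree reasons. Hence $\bb(K\setminus L)$ is pure, with Betti numbers $(b,a+b,a)$ in degrees $(-a-b,-b,0)$. This is a squarefree variant of the modules in \cite[Remark 3.2]{BS08}.
\end{ex}

\begin{prop}\label{prop:strip}
For all $a,b,k\ge1$ there is a Stanley-Reisner ideal with a pure resolution of degree type $(a,b)$, whose Betti numbers are $k^2(b,a+b,a)+O(k)$ as $k\to\infty$.
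\end{prop}

\begin{proof}
Take disjoint ordered blocks $B_{j,y}$ of size $b$, for $0\le j\le a$ and $1\le y\le(a+1)k$. List them all, inserting $a+b$ new vertices after each block, and pad the list with further new vertices until its length is congruent to $b$ modulo $a$. Let $\Delta_0$ be the $(a+b,a)$-strip on this list. It has $O(k)$ facets, every block is one of its faces, and none of its faces meets two blocks.

For $1\le s,t\le k$, let $L_{s,t}\subseteq K_{s,t}$ be the pair of Example \ref{ex:gadget} built on the blocks
\[
B_{0,s},\ B_{1,s+t},\ \dots,\ B_{a,s+at}.
\]
Two of these sequences share at most one block, while each face of $K_{s,t}\setminus L_{s,t}$ meets at least two blocks. Put $\Delta=\Delta_0\cup\bigcup K_{s,t}$. Then $\Delta\setminus\Delta_0$ is the disjoint union of the sets $K_{s,t}\setminus L_{s,t}$, and its chain complexes split accordingly.

So $\bb(\Delta\setminus\Delta_0)$ is $k^2$ times the diagram of Example \ref{ex:gadget}. By \eqref{eq:strip}, the entries of $\bb(\Delta_0)$ are $O(k)$ and lie in the positions $(0,-a-b)$ and $(1,-b)$. The connecting maps in the long exact sequence of $I(\Delta_0)\subseteq I(\Delta)$ vanish for degree reasons, and $I(\Delta)$ is the required ideal.
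\end{proof}

\subsection{Proving Theorem \ref{thm:main}(a)}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\pi(\be)$ be supported in $V(r,p)$. If $r\le2$, its degree type consists of $1$'s and at most one $2$, and we apply Proposition \ref{prop:toric} to Example \ref{ex:rnc}.

If $p\le2$, then $\be$ has length at most two. For length zero take a principal ideal. For the type $(a)$ take the ideals $(x^a,y^a)^k$, whose Betti numbers are $(k+1,k)$. For the type $(a,b)$ use Proposition \ref{prop:strip}, noting that $\pi(\be)$ is proportional to $(b,a+b,a)$.

In each case the approximating diagrams, suitably shifted, eventually have the same support as $\pi(\be)$. Hence $\pi(\be)\in\cC(r,p)$.
\end{proof}

\section{Diagrams with a small number of rows and columns}\label{sec:small}

We now give two more ways of producing monomial limits. In both, the approximating ideals may have a negligible number of additional syzygies, lying in a fixed finite set of positions.

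\subsection{Subquotients}

\begin{prop}\label{prop:subq}
If $J\subset I\subseteq R$ are monomial ideals, then $\beta(I/J)$ is a monomial limit.
\end{prop}

\begin{proof}
We may assume that $J\ne0$. Polarising both ideals simultaneously does not change $\beta(I/J)$, so we may also assume that $I=I(K)$ and $J=I(L)$ for complexes $L\subset K$ on a set $X$. Let $F_1,\dots,F_f$ be the facets of $L$. For $t\in[k]^f$, define a map on $X$ by
\[
\iota_t(v)=\big(v,(t_l)_{l:\,v\notin F_l}\big).
\]
Put $\Delta=\bigcup_t\iota_t(K)$ and $\Delta'=\bigcup_t\iota_t(L)$.

If $\tau\in K\setminus L$, then $\tau$ has a vertex outside each $F_l$, so $\iota_t(\tau)$ determines $t$. Thus $\Delta\setminus\Delta'$ consists of $k^f$ disjoint copies of $K\setminus L$. If $\tau\in L$, then $\iota_t(\tau)$ is independent of some $t_l$. Thus $\Delta'$ has $O(k^{f-1})$ faces. It follows that
\[
\bb(\Delta)=k^f\,\bb(K\setminus L)+O(k^{f-1}).
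\]
All faces of $\Delta$ have size at most $|X|$, so these diagrams are supported in a fixed finite set.
\end{proof}

\subsection{Labelled graphs}

\begin{defn}
A \emph{labelled graph} $G$ is a finite directed multigraph without loops in which each edge $e$ has a nonempty label $\lambda(e)\subseteq[N]$. For $W\subseteq[N]$, let $G_W$ be the spanning subgraph formed by the edges with $\lambda(e)\subseteq W$.

Take an indeterminate $t_e$ for each edge. We define $M(G)$ to be the module over $\KK(t_e)[x_1,\dots,x_N]$ generated in degree zero by the vertices of $G$, with one relation
\[
\Big(\prod_{i\in\lambda(e)}x_i\Big)\big(\mathrm{head}(e)-t_e\,\mathrm{tail}(e)\big)
\]
for each edge $e$.
\end{defn}

This is a squarefree module in the sense of \cite{Yanagawa}, so its Betti numbers lie in the multidegrees $W\subseteq[N]$. The space $M(G)_W$ is the cokernel of the matrix with columns $\mathrm{head}(e)-t_e\,\mathrm{tail}(e)$, for $e$ in $G_W$. A component of $G_W$ contributes one dimension to this cokernel if it is a tree, and nothing otherwise.

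The columns are independent exactly when each component of $G_W$ has at most one cycle. In other words, they represent the bicircular matroid of $G_W$ \cite{Matthews}. In that case we call $G_W$ \emph{independent}. The presentation of $M(G)$ is then injective in degrees up to $W$, which gives the following.

\begin{lem}\label{lem:indep}
If $G_W$ is independent, and $W$ is neither empty nor a label, then $M(G)$ has no Betti numbers in multidegree $W$.\qed
\end{lem}

Our aim is the next proposition. Its proof passes twice to a covering graph. The first cover removes certain cycles, and the second allows the vertices to be named by facets of a simplicial complex. Coverings are used for a similar purpose in \cite{Otto}.

\begin{prop}\label{prop:graph}
Let $G$ be a labelled graph with no tree components. Suppose that $M(G)$ has a pure resolution, and that $G_W$ is independent whenever it has a tree component. Then $\beta(M(G))$ is a monomial limit.
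\end{prop}

We need some preparation. Let $H$ be any labelled graph, with edge set $E$. Choose a root in each tree component of each $H_W$. The roots form a basis of $M(H)_W$, and a variable sends a basis element either to zero or to a Laurent monomial in the $t_e$ times a basis element.

The Koszul complexes of $M(H)$ in the multidegrees $W\subseteq[N]$ are therefore defined over $\KK[t_e^{\pm1}]$. Let $D(H)$ be their direct sum, specialised at $t_e=1$. Its basis consists of the pairs $(W,C)$, where $C$ is a tree component of $H_{W'}$ for some $W'\subseteq W$. Its differential is induced by the inclusions of components as $W'$ grows. Let $h(H)$ be the diagram of its homology, graded by $|W|$. Ranks can only drop under specialisation, so
\begin{equation}\label{eq:semi}
\beta(M(H))\le h(H),\quad\text{and the two diagrams have the same $K$-polynomial.}
\end{equation}

Let $\widetilde H$ be the graph with vertices $(v,z)$, where $z\in\ZZ^E$, and with an edge labelled $\lambda(e)$ from $(\mathrm{tail}(e),z)$ to $(\mathrm{head}(e),z+\varepsilon_e)$ for each $e$ and $z$. Here $\varepsilon_e$ is the standard basis vector. Let $H[k]$ be the subgraph induced on the box $z\in[k]^E$. The next lemma is an instance of the approximation of ranks over amenable groups \cite{Elek}; we include the short proof.

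\begin{lem}\label{lem:box}
We have $h(H[k])=k^{|E|}\beta(M(H))+O(k^{|E|-1})$.
\end{lem}

\begin{proof}
The finite components of $\widetilde H_W$ are exactly the lifts of the tree components of $H_W$. Identify $(v,z)$ with $t^{-z}v$. The Koszul complex of $M(H)$ over $\KK[t_e^{\pm1}]$ then has a $\KK$-basis indexed by these finite components, with differential induced by inclusion. Any component of $H[k]_W$ which is not such a finite component has a vertex on the boundary of the box. So, apart from $O(k^{|E|-1})$ basis elements, $D(H[k])$ is obtained by restricting the matrices of this complex to the rows and columns in the box.

It remains to show that if a matrix over $\KK[t_e^{\pm1}]$ has rank $\mu$, then its restriction to the box has rank $\mu k^{|E|}+O(k^{|E|-1})$ over $\KK$. The translates of $\mu$ independent columns are $\KK$-independent, and those far from the boundary are unaffected by the restriction. This gives the lower bound. The same argument, applied to a maximal independent set of vectors in the kernel, gives the upper bound.
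\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Let $E$ be the edge set of $G$, and call $W$ \emph{small} if $G_W$ has a tree component. By hypothesis, $[N]$ is not small.

\emph{Step 1: the first cover.} Put $H=G[k]$. If $W$ is small, then $H_W$ is a forest, because a graph with at most one cycle in each component lifts to a forest in $\widetilde G$. If $W$ is not small, then $H_W$ has $O(k^{|E|-1})$ tree components.

By \eqref{eq:semi} and Lemma \ref{lem:box}, the entries of $\beta(M(H))$ outside the support of $\beta(M(G))$ are $O(k^{|E|-1})$. That support has at most one position in each degree, so comparing $K$-polynomials gives
\begin{equation}\label{eq:first}
\beta(M(H))=k^{|E|}\beta(M(G))+O(k^{|E|-1}).
\end{equation}

\emph{Step 2: the second cover.} Let $E'$ be the edge set of $H$, and let $E'_i$ consist of the edges whose label contains $i$. Regard $z\in\ZZ^{E'}$ as a $1$-chain on $H$. For a vertex $(v,z)$ of $\widetilde H$ and $W\subseteq[N]$, define the set
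\[
F_W(v,z)=\big\{\,(i,\ v-\partial z,\ z|_{E'_i})\ :\ i\in[N]\setminus W\,\big\}.
\]
The $0$-chain $v-\partial z$ is constant along the edges of $\widetilde H$. An edge of $\widetilde H_W$ does not change $z|_{E'_i}$ for $i\notin W$. Hence $F_W$ is constant on each component of $\widetilde H_W$.

Conversely, let $W$ be small, and suppose that $F_W(v,z)=F_W(v',z')$. Then $z'-z$ is a chain supported on $H_W$, with boundary $v'-v$. Since $H_W$ is a forest, this chain is the path from $v$ to $v'$, and it lifts to a path from $(v,z)$ to $(v',z')$. So $F_W$ distinguishes the components of $\widetilde H_W$, all of which are finite.

\emph{Step 3: the complex.} Let $\Delta_m$ be generated by the sets $F_\emptyset(v,z)$ with $z\in[m]^{E'}$. Its faces are the sets $F_W(v,z)$ with $z\in[m]^{E'}$, and we say that such a face has \emph{type} $W$. By Step 2, the components of $H[m]_W$ map onto the faces of type $W$, compatibly with enlarging $W$.

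For small $W$ these components are trees, and the map is a bijection once we discard $O(m^{|E'|-1})$ components near the boundary of the box. For any other $W$, each component of $H[m]_W$ either is a lift of a tree component of $H_W$ or meets the boundary. The number of components is then at most
\begin{equation}\label{eq:error}
m^{|E'|}\,O(k^{|E|-1})+O(m^{|E'|-1}),
\end{equation}
where the first implied constant depends only on $G$ and the second also on $k$.

Consequently, $\bigoplus_\sigma C(\Delta_m,\sigma)$ and $D(H[m])$ have the same matrices once a number of basis elements of the order \eqref{eq:error} is deleted from each. A face $\sigma$ of type $W$ has size $N-|W|$. So, after a shift by $N$, the diagram $\bb(\Delta_m)$ differs from $h(H[m])$ by a quantity of the order \eqref{eq:error}.

Now apply Lemma \ref{lem:box} to $H$ and use \eqref{eq:first}. Letting first $m$ and then $k$ tend to infinity, we find that the shifted diagrams $m^{-|E'|}k^{-|E|}\,\bb(\Delta_m)$ approach $\beta(M(G))$. They are supported in a fixed finite set, because all faces have size at most $N$.
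\end{proof}

\subsection{Proving Theorem \ref{thm:sharp}}

In each graph below, the edges may be directed arbitrarily.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
The condition is necessary by Corollary \ref{cor:limit} and Example \ref{ex:bad}. It is sufficient when $r\le2$ or $p=2$, by Theorem \ref{thm:main}(a). In the three remaining cases, take the following graph $G$, which has $r$ vertices and $N=r+p-1$ edges.
\begin{center}
\begin{tabular}{c|l}
$(r,p)$&$G$\\\hline
$(3,3)$&a triangle with two sides doubled\\
$(3,4)$&a triangle with all three sides doubled\\
$(4,3)$&the complete graph $K_4$
\end{tabular}
\end{center}
These are the graphs behind the three sporadic uniform bicircular matroids \cite{Matthews}. Label the edges $\{1\},\dots,\{N\}$.

Any $r$ edges form a connected spanning subgraph, which then has exactly one cycle. So $G_W$ is independent for $|W|\le r$, and $M(G)_W=0$ for $|W|\ge r$. Thus $M(G)$ has codimension at least $p$. By Lemma \ref{lem:indep}, it has no Betti numbers in degrees $2,\dots,r$. By Lemma \ref{lem:length}, its diagram is a multiple of $\pi(0,1,r+1,\dots,N)$, and Proposition \ref{prop:graph} applies.
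\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
By Theorem \ref{thm:main}(a), we need only treat the types of length three with $\sum(d_i-1)=2$. The type $(1,3,1)$ is covered by part (a), and five others remain.

\emph{The types $(3,1,1)$, $(1,1,3)$ and $(2,1,2)$.} Let $\mathfrak m=(x,y,z)$ and $J=(x^3,y^3,z^3)$ in $\KK[x,y,z]$. The first type is that of $\KK[x,y,z]/\mathfrak m^3$. The second is that of its Matlis dual, which is $(\mathfrak m^4+J)/J$ up to a shift. The third is that of the Stanley-Reisner ring of a pentagon. All three modules are Cohen-Macaulay with pure resolutions, so Proposition \ref{prop:subq} applies.

For the last two types we take $N=5$ and identify $[5]$ with $\ZZ/5$.

\emph{The type $(2,2,1)$.} Let $G$ have vertices $u_0,u_1,u_2$ and one edge for each label $\{i,j\}\subset\ZZ/5$. This edge joins $u_0$ to $u_1$ if $i-j=\pm1$, and $u_0$ to $u_2$ otherwise.

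Every $3$-set $W$ contains pairs of both kinds, so $G_W$ is connected with exactly one cycle. Hence $M(G)$ has codimension at least three, and by Lemma \ref{lem:indep} it has no Betti numbers in degrees $1$ and $3$. Its diagram is therefore a multiple of $\pi(0,2,4,5)$, and Proposition \ref{prop:graph} applies.

\emph{The type $(1,2,2)$.} Let $G$ be the complete bipartite graph with parts $\{u_0,u_1,u_2\}$ and $\{a_i:i\in\ZZ/5\}$, and give the edge $a_iu_j$ the label $\{i+j\}$. Rotation of $\ZZ/5$ is a symmetry, so few sets $W$ need checking.

For $W=\{0,1\}$, the only $a_i$ of degree two in $G_W$ are $a_0$, adjacent to $u_0,u_1$, and $a_4$, adjacent to $u_1,u_2$. For $W=\{0,2\}$, the only one is $a_0$. So $G_W$ is a forest whenever $|W|=2$, and there are no Betti numbers in degree $2$.

For $|W|=3$, every $a_i$ meets an edge of $G_W$. The $u_j$ are connected to each other through $a_0$ when $W=\{0,1,2\}$, and through $a_0$ and $a_4$ when $W=\{0,1,3\}$. So $G_W$ is connected, with eight vertices and nine edges. Thus $M(G)$ has codimension at least three. Moreover, the columns of $G_W$ satisfy one linear relation, whose support is the graph left after repeatedly deleting vertices of degree one.

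Now let $W=\{0,1,2,3\}$. The twelve columns of $G_W$ have a four-dimensional space of relations. Let $z_c$ be the relation for $W\setminus\{c\}$. If $z_0,\dots,z_3$ are independent, then the kernel of the presentation of $M(G)$ is, in degrees up to $W$, free on generators of degree three. In that case there are no Betti numbers in multidegree $W$.

The following table shows which of the vertices $a_2,a_3,a_4$ lie in the support of each $z_c$.
\begin{center}
\begin{tabular}{c|c|c|c}
$z_0$&$z_1$&$z_2$&$z_3$\\\hline
$a_2$&$a_2,a_3$&$a_3,a_4$&$a_4$
\end{tabular}
\end{center}
A dependence would therefore give a nonzero vector $y\in\langle z_0,z_1\rangle\cap\langle z_2,z_3\rangle$. It vanishes on the edges at $a_2$, so it spans the subspace of $\langle z_0,z_1\rangle$ with this property. That subspace is defined without using the indeterminates on the edges at $a_4$.

The vector $y$ also vanishes on the edges at $a_4$, so it involves $z_2$ with a nonzero coefficient. The edges $a_1u_2$ and $a_3u_2$ are outside the support of $z_3$. The ratio of their coefficients in $z_2$ is thus the same as in $y$, and does not depend on the indeterminates at $a_4$.

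On the other hand, the support of $z_2$ consists of three paths from $u_0$ to $u_2$: one through $a_1$, one through $a_3$, and one through $a_0,u_1,a_4$. Eliminating the inner vertices turns these paths into columns $u_2-g_ju_0$ for $j=1,2,3$, where $g_j$ is a Laurent monomial involving every indeterminate on the $j$th path and no others. The relation among these columns has coefficients
\[
(g_2-g_3,\ g_3-g_1,\ g_1-g_2).
\]
Up to a factor involving only the first two paths, our ratio is $(g_2-g_3)/(g_3-g_1)$, which does depend on $g_3$. This is a contradiction.

So $M(G)$ has no Betti numbers in degree $4$. By Lemma \ref{lem:length}, its diagram is a multiple of $\pi(0,1,3,5)$, and Proposition \ref{prop:graph} completes the proof.
\end{proof}

\begin{rem}\label{rem:open}
Theorem \ref{thm:sharp}(b) does not show that $\cC(3,3)=\cB(3,3)$, because the approximating diagrams need not be supported in $V(3,3)$. For the two pairs with $(r-2)(p-2)=2$, we do not know whether every diagram in $\cB(r,p)$ is a monomial limit. By Theorems \ref{thm:main} and \ref{thm:sharp} and Corollary \ref{cor:limit}, these are the only pairs for which this weaker question remains open.
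\end{rem}

\end{document}
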